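\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\CU}{\mathfrak{U}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lw}{L_{\omega_1,\omega}}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{Uncountable categoricity for covers of arbitrary complex algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zilber's projective locally o-minimal classes are known to be categorical in $\aleph_1$, and in all uncountable cardinals for covers of curves. We prove categoricity in all uncountable cardinals in every dimension. More generally, we treat any covering space of any complex algebraic variety, with no assumption of o-minimality and none on the fundamental group. In a language naming the components of preimages of subvarieties, we axiomatise the first-order theory of a principal cover and classify its models by the deck group and the transcendence degree. Hence this theory, together with standard fibres, is uncountably categorical. Every reduct which keeps the field and the covering map also lies in an uncountably categorical abstract elementary class.
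\end{abstract}

\section{Introduction}

\bpk\label{data}
Fix a countable field $k_0\subset\C$ with algebraic closure $k$. A {\bf tower} consists of a connected complex manifold $\U$, countably many smooth geometrically irreducible $k_0$-varieties $X_i$ ($i\in I$, $0\in I$), finite \'etale $k_0$-morphisms $\pr_i:X_i\to X_0$, and holomorphic covering maps
$$f_i:\U\to X_i(\C),\qquad \pr_i\circ f_i=f_0 .$$
We regard it as a two-sorted structure $(\C;\U;f_i)_{i\in I}$, where $\C$ is a field with constants for $k_0$.
\epk

\bpk
Zilber \cite{Z} asks whether such a structure lies, under general assumptions, in an uncountably categorical abstract elementary class (AEC); see also \cite{Zinv}. Assuming that the tower is locally definable in an o-minimal expansion of $\R$, he constructs a class $\CU$ of structures $\CU(\RR)$, indexed by the models $\RR$ of the o-minimal theory. He shows that $\CU$ is categorical in $\aleph_1$ \cite[4.13]{Z}. For curves he shows that an enlargement of $\CU$ is an AEC categorical in all uncountable cardinals \cite[5.6]{Z}. These results are surveyed in \cite[\S8]{BV}.

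Earlier, Gavrilovich \cite{G} introduced the language of irreducible components of preimages of subvarieties. He obtained homogeneity over models and $\aleph_1$-categoricity for smooth projective varieties such that all Cartesian powers of the fundamental group are subgroup separable. Categoricity in all uncountable cardinals is known for particular covers: the multiplicative group \cite{Zcov,BZ}, abelian varieties \cite{BHP}, modular and Shimura curves \cite{DH}, and non-arithmetic Fuchsian groups \cite{BN}. For higher-dimensional Shimura varieties, Eterovi\'c \cite{E} shows that categoricity of the natural axioms is equivalent to open image conditions, which he verifies for $\mathcal A_2$ and $\mathcal A_3$.
\epk

\bpk
We answer Zilber's question for all towers, and prove the following.
\begin{itemize}
\item[(A)] In every dimension, $\CU$ is categorical in all uncountable cardinals. For a countable o-minimal language it is already an AEC once closed under isomorphism (Theorem \ref{omin}).
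\item[(B)] Every tower, locally o-minimal or not, belongs to an AEC which is categorical in all uncountable cardinals and axiomatised by an $\Lw(Q)$-sentence. For Galois towers in which the $f_i$ separate points, an $\Lw$-sentence suffices (Theorem \ref{tower}).
\item[(C)] For any principal cover of any complex variety, possibly singular, we give first-order axioms $\Sigma$ in a language of components. They are complete, and their models are classified by the deck group sort and the transcendence degree. So $\Sigma$ with standard fibres is an uncountably categorical $\Lw$-sentence (Theorem \ref{class}, Corollary \ref{SF}).
\end{itemize}
We prove (C) first. Statements (A) and (B) follow from it and from a theorem on arbitrary reducts, Theorem \ref{reduct}.
\epk

\bpk
The geometric input is that a fibration with a section and a connected total space has connected fibres. Over an algebraically closed field of parameters a section can always be arranged, by naming one point. This makes types stationary. The homotopy sequence of a family is used for a similar purpose in \cite{G}. We do not need components to be cut out by finite covers, as in \cite[3.5]{Z}, which requires their stabilisers to be closed in the topology defined by the tower.

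In dimension greater than one the cover is not quasiminimal, so the theorem of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK} does not apply as stated. Section \ref{fibred} proves a substitute. The commutator argument in \ref{isol} is adapted from \cite[Proposition 6.2]{BHHKK}, and the gluing in \ref{glue} follows the scheme of \cite{Zqme,K}. The additional point is that these arguments need only a symmetry of the countable model, and this symmetry is inherited by reducts.
\epk

\bpk
The axioms $\Sigma$ name all points over $k$, and our axioms for a reduct include a Scott sentence. This is why no arithmetic is needed. We do not claim that the weaker axiom systems of \cite{E} are always categorical. We do show that, for any $\Lw$-axioms true of a reduct, categoricity in $\aleph_1$ implies categoricity in all uncountable cardinals (\ref{morley}).
\epk

\section{Preliminaries}

\bpk
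A variety is a reduced separated scheme of finite type. When it is used as a definable set, we cut it into locally closed affine pieces and identify it with a constructible subset of an affine space.

Fix a variety $X$ over $k$, a countable group $\Gamma$, and a principal $\Gamma$-covering $p:U\to X(\C)$, with $\Gamma$ acting on the left. Neither $X$ nor $U$ need be connected or smooth.

A {\bf tuple} is a finite sequence of elements of the cover and of the field. Its {\bf shape} $\tau$ records the sorts of the entries. Let $U^\tau$, $X^\tau$, $\Gamma^\tau$ be the products which have factors $U$, $X$, $\Gamma$ at the cover entries, and $\C$, $\A^1$, $\{1\}$ at the field entries. Then $p:U^\tau\to X^\tau(\C)$ is a principal $\Gamma^\tau$-covering. A {\bf coordinate map} is a map $(a_1,\dots,a_n)\mapsto(a_{i_1},\dots,a_{i_m})$, with repetitions allowed. It acts on all three kinds of product.
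\epk

\bpk\label{sheets}
{\bf Definition.} A {\bf stratum} is a smooth irreducible locally closed $k$-subvariety $Z$ of some $X^\tau$. A {\bf sheet} over $Z$ is a connected component $S$ of $p\inv(Z(\C))$. Its stabiliser in $\Gamma^\tau$ is denoted $H_S$.

There are countably many sheets. Since $Z(\C)$ is a connected manifold, $\Gamma^\tau$ permutes the sheets over $Z$ transitively, and each fibre of $S\to Z(\C)$ is an $H_S$-orbit. We also use two standard facts.
\begin{itemize}
\item[(a)] If $Z^0$ is a dense Zariski open subset of $Z$, defined over $\C$, then $S\cap p\inv(Z^0)$ is connected and has stabiliser $H_S$. Indeed, removing a proper analytic subset does not disconnect a complex manifold.
\item[(b)] If a coordinate map $\pi$ sends $Z$ into a stratum $Z'$, then $\pi(S)$ lies in one sheet $S'$ over $Z'$. If $Z\to Z'$ is finite \'etale, then $S\to S'$ is a morphism of connected coverings of $Z'(\C)$, so $\pi(S)=S'$.
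\end{itemize}
\epk

\bpk\label{product}
{\bf Proposition.} {\em Let $Z$, $Z_1\subseteq X^\tau\times Z$ and $Z_2\subseteq Z\times X^\upsilon$ be strata. Suppose that $Z_2\to Z$ is dominant. Suppose that $Z_1\to Z$ is smooth, has geometrically irreducible fibres, and has a section $z\mapsto(\rho z,z)$ with $\rho$ a coordinate map. Then $Z_3=Z_1\times_ZZ_2$ is a stratum. If $S_3$ is a sheet over $Z_3$, and $S_j$ is the sheet over $Z_j$ containing the projection $\pi_j(S_3)$, then
$$H_{S_3}=\{h:\ \pi_1h\in H_{S_1}\ \mbox{and}\ \pi_2h\in H_{S_2}\}.$$}

{\bf Proof.} The map $Z_3\to Z_2$ is smooth with irreducible fibres, so $Z_3$ is a stratum.

A morphism of complex varieties is a locally trivial topological fibration over some dense Zariski open subset of the target \cite[Corollaire 5.1]{V}. By \ref{sheets}(a) we may shrink $Z$ over $\C$ and assume that $Z_1\to Z$ is such a fibration. Let $S$ be the sheet over $Z$ below $S_3$. The map $p\inv(Z_1)\to p\inv(Z)$ is a covering followed by a pull-back of $Z_1\to Z$. Hence $S_1\to S$ is a Serre fibration.

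The continuous map $w\mapsto(\rho w,w)$ sends $S$ into some sheet $S_1'$ over $Z_1$. Write $S_1=(\gamma,\delta)S_1'$. Then $\delta S=S$, and $w\mapsto(\gamma\rho(\delta\inv w),w)$ is a continuous section of $S_1\to S$. So $S_1\to S$ is surjective on fundamental groups. As $S_1$ is connected, the homotopy exact sequence shows that its fibres are path connected.

Thus $S_1\times_SS_2\to S_2$ is a Serre fibration with path connected base and fibres, and $S_1\times_SS_2$ is connected. It contains $S_3$ and lies in $p\inv(Z_3)$, so it equals $S_3$. This gives the inclusion $\supseteq$. The other inclusion holds because two sheets over $Z_j$ which meet are equal. $\Box$
\epk

\bpk\label{axioms}
{\bf The language and the axioms.} The countable language $L$ has three sorts:
\begin{itemize}
\item a field $K$ with constants for $k$;
\item a group $G$ with constants for $\Gamma$ and a predicate for each $H_S$;
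\item a set $U$ with an action of $G$ and a map $p:U\to X(K)$.
\end{itemize}
There is also a predicate for each sheet. The given cover is an $L$-structure $M_\C$, with $K=\C$ and $G=\Gamma$. Let $\Sigma$ consist of the following first-order axioms.
\begin{itemize}
\item[$\Sigma1$.] $K$ is an algebraically closed extension of $k$, and $G$, with its constants and predicates, is elementarily equivalent to $\Gamma$.
\item[$\Sigma2$.] $G$ acts freely on $U$, and $p$ induces a bijection $G\backslash U\to X(K)$.
\item[$\Sigma3$.] For each sheet $S$ over $Z$, we have $p(S)=Z(K)$, and the fibres of $S\to Z(K)$ are $H_S$-orbits. For $\gamma\in\Gamma^\tau$, the translate of $S$ by $\gamma$ is the predicate for the sheet $\gamma S$.
\item[$\Sigma4$.] For $\pi,S,S'$ as in \ref{sheets}(b), we have $\pi(S)\subseteq S'$, with equality if $Z\to Z'$ is finite \'etale.
\end{itemize}
These hold in $M_\C$. In any model, the sets $gS$ with $g\in G^\tau$ partition $p\inv(Z(K))$, and $gS=g'S$ if and only if $g\inv g'\in H_S$.

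For $A\subseteq K$, let $F$ be the algebraic closure of $k(A)$ and put
$$M\la A\ra=(F,\ G,\ p\inv X(F)).$$
We call this a {\bf closed substructure}. It is again a model of $\Sigma$. For the equality in $\Sigma4$, note that the fibre of a finite morphism over an $F$-point consists of $F$-points. The {\bf dimension} of $M$ is the transcendence degree of $K$ over $k$.
\epk

\bpk\label{exist}
{\bf Models over real closed fields.} The following is a form of the familiar transfer of coverings to real closed fields, cf.\ \cite{DK}. For the o-minimal facts see \cite{vdD}.

Let $\mathcal R$ be an o-minimal expansion of the real field in which the real and imaginary parts of elements of $k$ are definable. Here and below, definability in $\mathcal R$ is without parameters. The real field with countably many constants is an example.

Choose a section $s:X(\C)\to U$ of $p$ which is continuous on each member of a finite definable partition. One exists by cell decomposition, since cells are contractible. Extend $s$ coordinatewise to each $X^\tau(\C)$. Partition each stratum $Z$ into finitely many connected definable sets $Z_l$ on which $s$ is continuous. For a sheet $S$ over $Z$, choose $\gamma_l\in\Gamma^\tau$ with $\gamma_ls(Z_l)\subseteq S$. Then
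\begin{equation}\label{formula}
g\,s(z)\in S\iff\bigvee_l\ \big(z\in Z_l\ \ \&\ \ g\gamma_l\inv\in H_S\big).
\end{equation}
So the bijection $(g,x)\mapsto g\,s(x)$ from $\Gamma\times X(\C)$ to $U$ interprets $M_\C$ in the disjoint union of $\mathcal R$ and $\Gamma$.

Let $\RR$ and $G$ be elementarily equivalent to $\mathcal R$ and $\Gamma$. The same formulas define a structure $M_{\RR,G}$ with field $\RR+i\RR$ and cover $G\times X(\RR+i\RR)$. Disjoint unions and interpretations preserve elementary equivalence, so {\em $M_{\RR,G}$ is elementarily equivalent to $M_\C$}.
\epk

\section{Types}

In this section $M$ and $M'$ are models of $\Sigma$ with the same group sort $G$, and isomorphisms are the identity on $G$. Unprimed tuples come from $M$ and primed tuples from $M'$. We write $\td(a/c)$ for the transcendence degree of $p(a)$ over $k(p(c))$, and $\td(a/F)$ for that of $p(a)$ over a field $F$. Generic points are generic over $k$.

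\bpk
{\bf Definition.} For tuples of the same shape, $a\equiv a'$ means that
$$a\in gS\iff a'\in gS$$
for all sheets $S$ and all $g\in G^\tau$. An {\bf $\equiv$-map} is a partial map $\phi$ on $K\cup U$ such that $a\equiv\phi(a)$ for all tuples $a$ from its domain.

If $a\equiv a'$, then $ga\equiv ga'$. Also $p(a)$ and $p(a')$ lie in the same strata, so they have the same Zariski locus over $k$.
\epk

\bpk\label{generic}
{\bf Lemma.} {\em Let $S$ be a sheet over $Z$. Suppose that $a$ and $a'$ lie in $gS$, and that $p(a)$ and $p(a')$ are generic in $Z$. Then $\pi a\equiv\pi a'$ for every coordinate map $\pi$. In particular $a\equiv a'$.}

{\bf Proof.} Translating, we may assume $g=1$. The points $\pi p(a)$ and $\pi p(a')$ lie in the same strata. Let $Z'$ be one of them. The locally closed set $Z^0=Z\cap\pi\inv(Z')$ contains a generic point of $Z$, so it is dense and open in $Z$. By \ref{sheets}(a), the restriction $S^0$ of $S$ to $Z^0$ is a sheet with the same stabiliser. By $\Sigma1$, $\Sigma3$ and $\Sigma4$, it is the restriction of $S$ in every model. So $a,a'\in S^0$. By $\Sigma4$, the tuples $\pi a$ and $\pi a'$ lie in the same sheet over $Z'$, and the translates of this sheet partition $p\inv(Z')$. $\Box$

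Every $p(a)$ is generic in some stratum. So $\equiv$ is preserved by coordinate maps.
\epk

\bpk\label{maps}
{\bf Lemma.} {\em Let $F\subseteq K$ and $F'\subseteq K'$ be algebraically closed over $k$. Let $\phi$ be an $\equiv$-map from a subset of $M\la F\ra$ to $M'\la F'\ra$. Suppose that its domain contains $F$ and meets every fibre over $X(F)$, and likewise for its image. Then $\phi$ extends to an isomorphism $M\la F\ra\to M'\la F'\ra$.}

{\bf Proof.} We first check that $(u,gu)\equiv(u',v')$ implies $v'=gu'$. Let $u\in g_0S$ for a sheet $S$, and let $\delta(x)=(x,x)$. Then $\delta(S)$ is a sheet, and by $\Sigma4$ it is the image of $S$ under $\delta$ in every model. We have $(u,gu)\in(g_0,gg_0)\delta(S)$. The same then holds for $(u',v')$, so $v'=gu'$.

Hence $\phi(gu):=g\phi(u)$ is a well-defined bijective extension. It is an $\equiv$-map, since $\equiv$ is preserved by coordinate maps and translations. It preserves the sheets by definition. It preserves the field structure and $p$ because it preserves Zariski loci. $\Box$

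Conversely, an isomorphism between closed substructures is an $\equiv$-map.
\epk

\bpk\label{ext}
{\bf Lemma.} {\em Suppose $a\equiv a'$.

{\rm(i)} If $t\in K$ and $t'\in K'$ are transcendental over $k(p(a))$ and $k(p(a'))$ respectively, then $at\equiv a't'$.

{\rm(ii)} If $\td(b/a)=0$, then there is $b'$ with $ab\equiv a'b'$.}

{\bf Proof.} (i) Let $p(a)$ be generic in $Z$, and let $a,a'\in gS$ with $S$ a sheet over $Z$. The sheet $S\times\C$ over $Z\times\A^1$ has the same stabiliser as $S$. By $\Sigma3$ and $\Sigma4$ it is interpreted as $S\times K$ in every model. Apply \ref{generic}.

(ii) As the characteristic is $0$, there are strata $Z_1$ and $Z$, with generic points $p(ab)$ and $p(a)$, such that the projection $\pi:Z_1\to Z$ is finite \'etale. Let $ab\in gS_1$ with $S_1$ a sheet over $Z_1$. Then $a$, and hence $a'$, lies in $\pi(g)\pi(S_1)$. By $\Sigma4$ there is $b'$ with $a'b'\in gS_1$. The point $p(a'b')$ lies over a generic point of $Z$, so it is generic in $Z_1$. Apply \ref{generic}. $\Box$
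\epk

\bpk\label{stat}
{\bf Proposition} (Stationarity). {\em Let $k\subseteq F\subseteq K$ with $F$ algebraically closed, and let $a$ be a tuple in $M$. There is a tuple $c$ in $M\la F\ra$, which can be taken to contain any given tuple from $M\la F\ra$, with the following properties. First, $\td(a/c)=\td(a/F)$. Secondly, for every $d$ in $M\la F\ra$,
$$ac\equiv a'c',\quad cd\equiv c'd',\quad \td(a'/c'd')=\td(a/F)\quad\Longrightarrow\quad acd\equiv a'c'd'.$$}

{\bf Proof.} Let $W$ be the smooth part of the locus of $p(a)$ over $F$. It is geometrically irreducible and has an $F$-point. Let $c$ contain the given tuple, generators of a field of definition of $W$, and a tuple $c_1$ of the shape of $a$ with $p(c_1)\in W(F)$. Then $\td(a/c)=\dim W=\td(a/F)$.

Let $Z$ be a stratum with generic point $p(c)$. After shrinking $Z$, we can spread $W$ out to a stratum $Z_1$, with generic point $p(ac)$, which is smooth over $Z$ with geometrically irreducible fibres. We can also arrange that $p(c_1)$ spreads out to a section. This section has the form $z\mapsto(\rho z,z)$, where $\rho$ is the coordinate map $c\mapsto c_1$.

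Given $d$, let $Z_2$ be a stratum with generic point $p(cd)$ which projects into $Z$. Take $Z_3,S_1,S_2,S_3$ as in \ref{product}. Both $p(acd)$ and $p(a'c'd')$ lie in $Z_3$ and have transcendence degree $\dim Z_2+\dim W=\dim Z_3$. So both are generic in $Z_3$.

Let $acd\in gS_3$ and $a'c'd'\in g'S_3$. By $\Sigma4$, we have $ac\in\pi_1(g)S_1$ and $a'c'\in\pi_1(g')S_1$. Since $ac\equiv a'c'$, it follows that $\pi_1(g\inv g')\in H_{S_1}$. In the same way $\pi_2(g\inv g')\in H_{S_2}$. The identity of \ref{product} is a first-order property of $\Gamma$, so it holds in $G$. Thus $g\inv g'\in H_{S_3}$, and \ref{generic} applies. $\Box$
\epk

\bpk\label{countable}
{\bf Proposition.} {\em {\rm(i)} $M\la\emptyset\ra\cong M'\la\emptyset\ra$.

{\rm(ii)} Let $\phi:M\la F\ra\to M'\la F'\ra$ be an isomorphism, where $F,F'$ are countable and algebraically closed over $k$. Let $\beta:A\to A'$ be a bijection between countable subsets of $K$ and $K'$ which are algebraically independent over $F$ and $F'$. Then $\phi\cup\beta$ extends to an isomorphism $M\la F\cup A\ra\to M'\la F'\cup A'\ra$.}

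{\bf Proof.} By \ref{maps} it suffices to build an $\equiv$-map by a back-and-forth of length $\omega$, running through the field elements and one point in each fibre. For (i), the steps are given by \ref{ext}(ii).

For (ii), the map $\phi\cup\beta$ is an $\equiv$-map by \ref{ext}(i). Let $\psi$ be an $\equiv$-map extending it by finitely many points, and let $b\in M\la F\cup A\ra$. Choose a finite $A_0\subseteq A$ such that these points and $b$ lie in $M\la F\cup A_0\ra$. Let $a$ list these points and $A_0$, and put $a'=\psi(a)$.

Apply \ref{stat} to $ab$ and $F$, taking $c$ so large that $\td(b/ac)=0$. By \ref{ext}(ii) there is $b'$ with $abc\equiv a'b'\phi(c)$. For every $d$ in $M\la F\ra$ we have
$$\td(a'b'/\phi(cd))=\td(a'/\phi(cd))=\td(a/cd)=\td(ab/F).$$
Hence $abcd\equiv a'b'\phi(cd)$ by \ref{stat}. The set $A\setminus A_0$ is algebraically independent over $F(p(ab))$, and its image is algebraically independent over $F'(p(a'b'))$. So $\psi\cup\{b\mapsto b'\}$ is an $\equiv$-map by \ref{ext}(i). The backward step is symmetric. $\Box$
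\epk

\section{Fibred structures}\label{fibred}

\bpk\label{fibdef}
{\bf Definition.} A {\bf fibred structure} $N$ has an algebraically closed field $K$ with constants for a countable subfield $k_0$, and a sort $V$ with a map $q:V\to K^m$. It may have a further sort $G$, all of whose elements are named, and further symbols. For $A\subseteq K$, let $N\la A\ra$ consist of the algebraic closure $F$ of $k_0(A)$, the set $q\inv(F^m)$, and $G$. We require each $N\la A\ra$ to be a substructure, and call it closed.

A {\bf basis} is a transcendence basis $B$ of $K$ over $k_0$. Each element of $N$ lies in $N\la C\ra$ for some finite $C\subseteq B$. For $A,A'\subseteq B$ we have $N\la A\ra\cap N\la A'\ra=N\la A\cap A'\ra$. An isomorphism $\theta$ maps the closure of $A$ onto the closure of $\theta A$.

Let $B$ be a countably infinite basis. We call $(N,B)$ {\bf symmetric} if $N$ is countably generated and the following holds.
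\begin{itemize}
\item[(H)] Let $B_1,B_2\subseteq B$ and $C\subseteq B_1\cap B_2$. Every bijection $B_1\to B_2$ which is the identity on $C$ extends to an isomorphism $N\la B_1\ra\to N\la B_2\ra$ which is the identity on $N\la C\ra$.
\end{itemize}
A model of $\Sigma$ of dimension $\aleph_0$, with $G$ named, is symmetric for every basis. Indeed, it is generated by $K$ and one point in each fibre, and (H) is a case of \ref{countable}(ii).

\medskip

In \ref{isol} and \ref{cube}, $(N,B)$ is symmetric and $b_1,\dots,b_n\in B$ are distinct. Put
$$N_i=N\la B\setminus\{b_i\}\ra,\qquad \partial_j=N_1\cup\dots\cup N_j,\qquad\partial_0=\emptyset .$$
Let $\GG$ be the group of automorphisms of $N$ fixing $B$ pointwise. Its elements preserve $N\la A\ra$ for each $A\subseteq B$. Let $\GG_j\le\GG$ be the pointwise stabiliser of $\partial_j$.
\epk

\bpk\label{isol}
{\bf Lemma.} {\em For every finite sequence $a$ in $N$ there is a finite $c\subseteq\partial_n$ such that, whenever $g\in\GG$ fixes $c$ pointwise, some $h\in\GG_n$ satisfies $ha=ga$.}

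{\bf Proof.} We use induction on $n$. The case $n=0$ is trivial. For $n>0$, choose a finite $C\subseteq B$ containing $b_1,\dots,b_n$, with $a$ in $N\la C\ra$. Choose $t\in B\setminus C$. By (H) there is an automorphism $\pi$ of $N$ which interchanges $t$ and $b_n$ and is the identity on $N\la B\setminus\{t,b_n\}\ra$. Then $\pi a$ lies in $N_n$.

Let $c_0\subseteq\partial_{n-1}$ be given by the induction hypothesis for the sequence $(a,\pi a)$, and put $c=c_0\cup\pi a$. Suppose $g\in\GG$ fixes $c$ pointwise. Then there is $\sigma\in\GG_{n-1}$ with $\sigma a=ga$ and $\sigma\pi a=\pi a$. Consider
$$\eta=\sigma\pi\inv\sigma\inv\pi\in\GG .$$
We have $\eta a=\sigma a=ga$. For $i<n$, the set $N_i$ is preserved by $\pi$ and fixed pointwise by $\sigma$. The set $N\la B\setminus\{t,b_n\}\ra$ is preserved by $\sigma$ and fixed pointwise by $\pi$. So $\eta$ is the identity on $N\la B\setminus\{t,b_i\}\ra$ for every $i\le n$.

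By (H) there is an isomorphism $\theta:N\la B\setminus\{t\}\ra\to N$ which maps $B\setminus\{t\}$ onto $B$ and is the identity on $N\la C\ra$. It maps $N\la B\setminus\{t,b_i\}\ra$ onto $N_i$. Hence $h=\theta\eta\theta\inv$ belongs to $\GG_n$. Since $a$ and $ga$ lie in $N\la C\ra$, we get $ha=ga$. $\Box$
\epk

\bpk\label{cube}
{\bf Proposition.} {\em For $i\le n$, let $g_i$ be an automorphism of $N_i$ fixing $B\setminus\{b_i\}$ pointwise. Suppose $g_i$ and $g_j$ agree on $N_i\cap N_j$ for all $i,j$. Then some element of $\GG$ extends all the $g_i$.}

{\bf Proof.} We correct one face at a time, as in Moore's proof that simplicial groups are Kan complexes.

\medskip

Claim. Let $g$ be an automorphism of $N_j$ which fixes $B\setminus\{b_j\}$ and $N_j\cap\partial_{j-1}$ pointwise. Then $g$ extends to an element of $\GG_{j-1}$.

\medskip

Let $f$ be the permutation of $\partial_j$ which is $g$ on $N_j$ and the identity on $\partial_{j-1}$. Call a finite map $a\mapsto a'$ {\em good} if, for every finite $c\subseteq\partial_j$, some $h\in\GG$ agrees with $f$ on $c$ and satisfies $ha=a'$.

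The empty map is good. Given $c$, choose a finite $C\subseteq B$ containing $b_1,\dots,b_j$, with $c\subseteq N\la C\ra$. By (H) there is an isomorphism $\theta:N_j\to N$ which maps $B\setminus\{b_j\}$ onto $B$ and is the identity on $N\la C\setminus\{b_j\}\ra$. For $i<j$ it maps $N_j\cap N_i$ onto $N_i$, so $\theta g\theta\inv\in\GG_{j-1}$. This automorphism agrees with $g$ on $N\la C\setminus\{b_j\}\ra$, which contains $c\cap N_j$. So it agrees with $f$ on $c$.

Next let $a\mapsto a'$ be good and let $b\in N$. Take $c\subseteq\partial_j$ as in \ref{isol} for $ab$. Choose $h\in\GG$ which agrees with $f$ on $c$ and has $ha=a'$, and put $b'=hb$. We show that $ab\mapsto a'b'$ is good. Let $c\subseteq\tilde c\subseteq\partial_j$ with $\tilde c$ finite, and let $\tilde h\in\GG$ agree with $f$ on $\tilde c$. Then $\tilde h\inv h$ fixes $c$, so some $\sigma\in\GG_j$ agrees with it on $ab$. Now $\tilde h\sigma$ maps $ab$ to $a'b'$ and agrees with $f$ on $\tilde c$, as required. The same argument for $f\inv$ adds any given element to the image of a good map.

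A back-and-forth now gives a map whose finite parts are good, and whose domain and image contain a countable generating set of $N$. Extend it to $N$ by evaluating terms. On any finite set, the extension agrees with an element of $\GG$, which can be chosen to agree with $f$ on any given finite subset of $\partial_j$. So the extension belongs to $\GG$ and extends $f$. This proves the claim.

\medskip

Suppose $h\in\GG$ extends $g_1,\dots,g_{j-1}$. Then $h\inv g_j$ satisfies the hypothesis of the claim, so it extends to some $h'\in\GG_{j-1}$. The product $hh'$ extends $g_1,\dots,g_j$. The proposition follows by induction on $j$. $\Box$
\epk

\bpk\label{glue}
{\bf Theorem.} {\em Let $P,P'$ be fibred structures in the same language, and let $\beta:B\to B'$ be a bijection between bases. Suppose that, for every countably infinite $A\subseteq B$,

{\rm(a)} $(P\la A\ra,A)$ is symmetric, and

{\rm(b)} $\beta|_A$ extends to an isomorphism $P\la A\ra\to P'\la\beta A\ra$.

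\noindent Let $D\subseteq B$ be infinite, and let $\phi:P\la D\ra\to P'\la\beta D\ra$ be an isomorphism extending $\beta|_D$. Then $\phi\cup\beta$ extends to an isomorphism $P\to P'$.}

{\bf Proof.} Fix a countably infinite $A\subseteq D$. For finite $J\subseteq B\setminus A$ we define, by induction on $|J|$, isomorphisms
$$\phi_J:P\la A\cup J\ra\to P'\la\beta(A\cup J)\ra$$
which agree with $\beta$ and satisfy $\phi_{J'}\subseteq\phi_J$ for $J'\subseteq J$.

If $J\subseteq D$, restrict $\phi$. Otherwise write $J=\{b_1,\dots,b_n\}$, and let $\psi$ be given by (b) for $A\cup J$. The maps $g_i=\psi\inv\phi_{J\setminus\{b_i\}}$ satisfy the hypothesis of \ref{cube} in $P\la A\cup J\ra$, since on $N_i\cap N_j$ both $g_i$ and $g_j$ equal $\psi\inv\phi_{J\setminus\{b_i,b_j\}}$. Let $h$ extend them all, and put $\phi_J=\psi h$.

The union of the directed system $(\phi_J)$ is the required isomorphism. $\Box$
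\epk

\section{The models of $\Sigma$}

\bpk\label{class}
{\bf Theorem.} {\em {\rm(i)} Let $M,M'\models\Sigma$, and let $\phi$ be an isomorphism between closed substructures with fields $F,F'$. Let $\beta$ be a bijection between transcendence bases of $K/F$ and $K'/F'$. Then $\phi\cup\beta$ extends to an isomorphism $M\to M'$.

{\rm(ii)} For every $G$ elementarily equivalent to $\Gamma$ and every cardinal $\kappa\ge0$, there is exactly one model of $\Sigma$, up to isomorphism over $G$, with group sort $G$ and dimension $\kappa$.

{\rm(iii)} $\Sigma$ axiomatises the complete first-order theory of $M_\C$.}

{\bf Proof.} (i) Identify the group sorts by $\phi$ and name their elements. If $M$ has finite dimension, apply \ref{countable}(ii). Otherwise, we may first extend $\phi$ by \ref{countable}(ii), and so assume that $F$ has an infinite transcendence basis $D$ over $k$. Apply \ref{glue} to the basis $D\cup\mathrm{dom}\,\beta$. Hypothesis (a) was checked in \ref{fibdef}, and (b) follows from the two parts of \ref{countable}.

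(ii) Uniqueness follows from (i) and \ref{countable}(i). For existence, take a closed substructure of $M_{\RR,G}$ with $\RR$ large.

(iii) Every model has an elementary extension with an uncountable field. By (ii), this extension is isomorphic to some $M_{\RR,G}$, which is elementarily equivalent to $M_\C$ by \ref{exist}. $\Box$
\epk

\bpk\label{SF}
Let $\Sigma^{\rm st}$ be the conjunction of $\Sigma$ and the {\bf standard fibres} axiom
$$\forall u,v\in U\ \Big(p(u)=p(v)\to\bigvee_{\gamma\in\Gamma}v=\gamma u\Big).$$
For nonempty $X$ this says that $G=\Gamma$. An uncountable model of $\Sigma^{\rm st}$ therefore has dimension equal to its cardinality.

\medskip

{\bf Corollary.} {\em The $\Lw$-sentence $\Sigma^{\rm st}$ has exactly one model of each dimension. It is categorical in all uncountable cardinals, and its model of cardinality $2^{\aleph_0}$ is $M_\C$.}
\epk

\bpk
{\bf Remark.} In \ref{class}(i) one cannot prescribe the whole field isomorphism in place of $\beta$. Take $p=\exp$, and $u$ with $e^u$ transcendental over $k$. For $\lambda\in\hat\Z\setminus\Z$ there is an automorphism of $\C$ over $k(e^u)$ multiplying each $e^{u/n}$ by $e^{2\pi i\lambda/n}$. It does not lift to $M_\C$. Indeed, the graph of $z\mapsto e^{z/n}$ is a sheet, and a lift would send $u$ into $u+2\pi i\Z$.
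\epk

\section{Reducts}

\bpk\label{invariant}
From now on all models satisfy $\Sigma^{\rm st}$. By \ref{generic} there are countably many $\equiv$-classes, and each is realised in $M_\C$. By \ref{ext}, the relation $\equiv$ is a back-and-forth system between any two models of infinite dimension.

Call a relation on $M_\C$ {\bf invariant} if it is a union of $\equiv$-classes. We interpret it in any other model as the union of the same classes. Sheets are invariant, and invariance is preserved by countable Boolean operations and projections.

\medskip

{\bf Examples.}

1. Let $\nu:Y\to X^n$ be a morphism of $k$-varieties. Every union of connected components of the pull-back $U^n\times_{X^n}Y(\C)$ is invariant. To see this, cut the graph of $\nu$ into finitely many strata. The set in question is a union of sheets over them.

2. The irreducible analytic components of $p\inv(Z)$, for $Z\subseteq X^n$ closed over $k$, are invariant. They are projections of the sets in 1, with $Y$ the normalisation of $Z$.

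3. In particular, the graph of addition on the universal cover of a commutative algebraic group over $k$ is invariant. So are the graphs of the rational group elements acting on the Hermitian domain which covers a Shimura variety of neat level.
\epk

\bpk
{\bf Definition.} A {\bf reduct} is specified by:
\begin{itemize}
\item a subgroup $\Delta\le\Gamma$;
\item a finite-to-one constructible map $r:X\to\A^m$ over $k$;
\item countably many relations on $\Delta\backslash U$ and $\C$ whose preimages in $M_\C$ are invariant.
\end{itemize}
For a model $M$, let $M^\flat$ be the structure consisting of the field $K$ with constants for $k_0$, the sort $V=\Delta\backslash U$, the map $q=r\circ p$, and the chosen relations.

This is a fibred structure, and $M^\flat\la A\ra=M\la A\ra^\flat$. Isomorphisms of models induce isomorphisms of reducts. The subgroup $\Delta$ allows covers which are not Galois, and $r$ allows ramified maps such as the $j$-function.

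Let $\CC$ be the closure under isomorphism of the class of all $M^\flat$ with $M$ of infinite dimension. Write $P\preccurlyeq P'$ if $P$ is a closed substructure of $P'$. Fix a closed substructure $N$ of $M_\C$ of dimension $\aleph_0$, and let $\chi$ be the Scott sentence of $N^\flat$. (For Scott's theorems and the L\"owenheim--Skolem theorem in $\Lw$, see \cite{M}.)
\epk

\bpk\label{reduct}
{\bf Theorem.} {\em {\rm(i)} $\CC$ is the class of models of $\chi$ in which all fibres of $q$ are countable. In particular it is axiomatised by an $\Lw(Q)$-sentence.

{\rm(ii)} $(\CC,\preccurlyeq)$ is an AEC with L\"owenheim--Skolem number $\aleph_0$. It contains $M_\C^\flat$ and has exactly one member, up to isomorphism, of each infinite cardinality.

{\rm(iii)} Suppose that $\Delta=1$ and $r$ is injective. Suppose also that every automorphism of $N^\flat$ fixing a certain finite tuple $c$ commutes with $\Gamma$. Then $\chi$ alone axiomatises $\CC$.}

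{\bf Proof.} The back-and-forth system $\equiv$ induces one between reducts. So the members of $\CC$ satisfy $\chi$, and closed embeddings between them are $L_{\infty,\omega}$-elementary. Their fibres are clearly countable.

(i) Let $P\models\chi$ have countable fibres. It is a fibred structure with an infinite basis $B$, since these properties are expressible in $\Lw$. By \ref{SF} there is a model $M$ with a bijection $\beta$ from $B$ onto a basis of $M$. We check the hypotheses of \ref{glue} for $P$ and $M^\flat$.

Let $A\subseteq B$ be countably infinite. Starting from $A$, alternately take closures and countable substructures elementary for a countable fragment containing $\chi$. The union is a countable closed $P_1\subseteq P$ which contains $A$ and satisfies $\chi$. So there is an isomorphism $\iota:P_1\to N^\flat$, and it maps $P\la A\ra$ onto $N\la\iota A\ra^\flat$.

Property (H) holds for $(N\la\iota A\ra,\iota A)$ and passes to the reduct, which is countable. This gives (a). By \ref{countable}, the map $\beta\iota\inv$ on $\iota A$ extends to an isomorphism $N\la\iota A\ra\to M\la\beta A\ra$. Passing to reducts and composing with $\iota$ gives (b). Now \ref{glue}, with $D$ countable and $\phi$ given by (b), shows that $P\cong M^\flat$.

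(ii) Categoricity follows from \ref{SF}. Consider the union of a $\preccurlyeq$-chain in $\CC$. The chain is $L_{\infty,\omega}$-elementary, so the union satisfies $\chi$. Each fibre of the union lies in one member of the chain, so it is countable. By (i) the union belongs to $\CC$. The remaining axioms are immediate from the definition of a closed substructure.

(iii) A relation on a countable structure which is invariant under the automorphisms fixing $c$ is $\Lw$-definable over $c$. So the graph of each $\gamma\in\Gamma$ is defined in $N^\flat$ by a formula $\varphi_\gamma(u,v,c)$. Consider the sentence saying that, for some $y$, each $\varphi_\gamma(u,v,y)$ defines a function, and any two points of a fibre are related by one of these functions. It holds in $N^\flat$, hence in every model of $\chi$. It implies that the fibres are countable. $\Box$

\medskip

The quantifier $Q$ cannot be omitted in general. If $\Gamma$ is infinite, $\Delta=1$ and no relations are chosen, then the fibres are pure infinite sets and can be enlarged freely.
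\epk

\bpk\label{morley}
{\bf Corollary.} {\em Let $\psi$ be an $\Lw$-sentence true in $M_\C^\flat$. If $\psi$ is categorical in $\aleph_1$, then it is categorical in all uncountable cardinals.}

{\bf Proof.} Every member of $\CC$ satisfies $\psi$. So the model of $\psi$ of cardinality $\aleph_1$ belongs to $\CC$. Let $P\models\psi$ be uncountable. Take a substructure of cardinality $\aleph_1$ which is elementary for a countable fragment containing $\psi$ and $\chi$. If $P$ has an uncountable fibre, include $\aleph_1$ points of it. This substructure belongs to $\CC$. Hence $P\models\chi$ and its fibres are countable, so $P\in\CC$. $\Box$
\epk

\bpk\label{tower}
{\bf Theorem.} {\em Every tower $(\C;\U;f_i)_{i\in I}$ belongs to an AEC $\CC$ which is categorical in all uncountable cardinals and axiomatised by an $\Lw(Q)$-sentence. If $f_0$ and all the $\pr_i$ are Galois coverings and the $f_i$ separate the points of $\U$, then $\CC$ is axiomatised by an $\Lw$-sentence.}

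{\bf Proof.} Let $p:U\to X_0(\C)$ be the universal cover. Its group $\Gamma$ is finitely generated, and $\U=\Delta\backslash U$ for some $\Delta\le\Gamma$. The graph of $f_i$, lifted to $U$, is open and closed in $U\times_{X_0}X_i(\C)$. So it is invariant by \ref{invariant}. The tower is therefore a reduct, and \ref{reduct} applies.

In the Galois case take instead $U=\U$ and $p=f_0$. Let $\gamma_1,\dots,\gamma_l$ generate $\Gamma$, and put $c=(u,\gamma_1u,\dots,\gamma_lu)$ for a point $u$ of $N$. Each $\gamma_j$ induces a deck transformation $\gamma_{ji}$ of $X_i\to X_0$. This is a $k$-morphism, because its graph is a component of $X_i\times_{X_0}X_i$.

Let $\alpha$ be an automorphism of $N^\flat$ fixing $c$. It acts on the field over $k_0$, so it conjugates $\gamma_{ji}$ to a deck transformation. The two agree at $f_i(u)$, so they are equal. Hence $f_i(\alpha\gamma_jv)=f_i(\gamma_j\alpha v)$ for all $i$, $j$ and $v$. As the $f_i$ separate points, $\alpha$ commutes with $\Gamma$. Apply \ref{reduct}(iii). $\Box$

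\medskip

We do not know whether $Q$ can be removed for separating towers which are not Galois.
\epk

\section{The locally o-minimal case}

\bpk\label{admissible}
We now return to the setting of \cite[2.2, 3.1]{Z}. Let $\mathcal R$ be an o-minimal expansion of the real field in which the elements of $k_0$, and hence of $k$, are definable. We use the following part of the admissibility conditions on the tower.
\begin{itemize}
\item[(a)] $\U$ is an increasing union of definable open sets $D_n$. Each $f_i|_{D_n}$ is definable, and $f_0(D_n)=X_0(\C)$ for some $n$.
\item[(b)] $f_0$ is Galois with group $\Gamma$, and each $\gamma D_n$ lies in some $D_m$.
\end{itemize}
For $\RR$ elementarily equivalent to $\mathcal R$, put $K(\RR)=\RR+i\RR$ and $\U(\RR)=\bigcup_nD_n(\RR)$. The inclusion in (b) says that $\Gamma$ acts on every $\U(\RR)$; this is how we read \cite[2.2(iii)]{Z}. Let
$$\CU(\RR)=(K(\RR);\U(\RR);f_i)_{i\in I}.$$
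Let $\CU$ be the class of these structures for $\RR$ of infinite o-minimal dimension.

In \cite{Z} the structure is presented on $\U(\RR)$ alone, by the relations $\bigcap_if_i\inv(Z_i)$ with $Z_i$ Zariski closed over $k_0$. Our isomorphisms preserve all these relations. Conversely, the field and the $f_i$ are interpretable from them \cite[4.2]{Z}. We use the two-sorted presentation because its language is countable.
\epk

\bpk\label{compare}
{\bf Lemma.} {\em Take $U=\U$ and $p=f_0$, with the reduct given by the $f_i$. For a suitable choice of the section $s$ in \ref{exist}, there are isomorphisms $M_{\RR,\Gamma}^\flat\cong\CU(\RR)$ compatible with elementary embeddings of the $\RR$.}

{\bf Proof.} By (a) and definable choice, $f_0$ has a definable section $s$ with values in some $D_n$. It is continuous on each cell $C$ of a finite definable partition. The set $f_0\inv(C)$ is the disjoint union of the relatively open connected sets $\gamma s(C)$.

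The definable set $D_m\cap f_0\inv(C)$ has finitely many connected components, and each is definable. Hence each $D_m$ meets only finitely many of the sets $\gamma s(X_0)$. By (b), each $\gamma s(C)$ is such a component for large $m$, so each map $\gamma s$ is definable. Transferring these facts to $\RR$, we see that
$$\Gamma\times X_0(K(\RR))\to\U(\RR),\qquad(\gamma,x)\mapsto(\gamma s)(x),$$
is a bijection.

The graph of $f_i$ is a union of sheets over finitely many strata. Fix $\gamma$. By (\ref{formula}), the set $\{(x,y):f_i(\gamma s(x))=y\}$ is the union of certain of the finitely many pieces $Z_l$ of these strata. This equality of definable sets also holds in $\RR$. The same union defines $f_i$ on $\{\gamma\}\times X_0(K(\RR))$ in $M^\flat_{\RR,\Gamma}$. So the bijection is an isomorphism. Compatibility with elementary embeddings is clear from its definition. $\Box$
\epk

\bpk\label{omin}
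{\bf Theorem.} {\em Assume \ref{admissible}, with $\U$ of any dimension. Let $\RR_1,\RR_2$ be elementarily equivalent to $\mathcal R$.

{\rm(i)} $\CU(\RR_1)\cong\CU(\RR_2)$ if and only if $K(\RR_1)$ and $K(\RR_2)$ have the same transcendence degree over $k$. In particular, any two members of $\CU$ of the same uncountable cardinality are isomorphic.

{\rm(ii)} Suppose $\RR_0$ is a common elementary submodel, and the two fields have the same transcendence degree over $K(\RR_0)$. Then there is an isomorphism which is the identity on $\CU(\RR_0)$.

{\rm(iii)} If the language of $\mathcal R$ is countable, then the closure of $\CU$ under isomorphism is the class $\CC$ of \ref{tower}. So it is an AEC, categorical in all uncountable cardinals and axiomatised as in \ref{tower}.}

{\bf Proof.} Part (i) follows from \ref{compare} and \ref{SF}. For (ii), note that $M_{\RR_0,\Gamma}$ is a closed substructure of both $M_{\RR_1,\Gamma}$ and $M_{\RR_2,\Gamma}$, and apply \ref{class}(i).

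For (iii), we have $\CU\subseteq\CC$ by \ref{compare}. For each infinite $\kappa$ there is $\RR$ whose o-minimal dimension and cardinality are both $\kappa$. By \ref{reduct}(ii), the member of $\CC$ of cardinality $\kappa$ is isomorphic to $\CU(\RR)$. $\Box$
\epk

\end{document}
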